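# Transcendental Hilbert-Kunz multiplicities (by counting odd Jordan blocks)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f=x^3+y^3+xyz$, in characteristic 2. Monsky showed that his conjecture on the colengths of the ideals $(x^q,y^q,z^q,f^j)$ would make the transcendental number $\sum\binom{2k}{k}^2/65536^k$ a $\mathbb Q$-linear combination of Hilbert-Kunz multiplicities of hypersurfaces. Truong has recently proved the conjecture. We give a short proof of Monsky's conclusion that does not use the conjecture. All that is needed is the number of odd Jordan blocks of multiplication by $f$, and two explicit syzygy calculations on the cubic reduce this to a count of walks on a half-line.

## 1. The integers $a_n(g)$

We work over $F=\mathbb Z/2$. Colengths do not change when the field is extended, so the final result holds over any field of characteristic 2. Write $q=2^n$. For a polynomial $g\neq0$ in $r$ variables with no constant term, let $V_n(g)$ be $F[x_1,\dots,x_r]/(x_1^q,\dots,x_r^q)$, made into an $F[T]/T^q$-module by letting $T$ act as $g$. The Hilbert-Kunz function of $g$ is $e_n(g)=\dim V_n(g)/TV_n(g)$, and its Hilbert-Kunz multiplicity is $\mu(g)=\lim e_n(g)/q^{r-1}$.

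Every $F[T]/T^q$-module, finitely generated or not, is a direct sum of *blocks* $J_b=F[T]/T^b$, with uniquely determined multiplicities.

**Definition 1.1.** $o(V)$ is the number (possibly infinite) of blocks of odd size in $V$, and $a_n(g)=o(V_n(g))$. In particular $a_0(g)=1$.

The $a_n(g)$ turn out to be the coefficients of the series $\theta_g$ in Monsky's paper [8]. There the equivalents of Lemmas 1.3 and 1.4 are drawn from the representation ring of [5] and the product on dyadic functions of [7]. We prove them by linear algebra, using a reflection $b\mapsto q-b$ familiar from Green's work on cyclic groups [4].

**Lemma 1.2.** *Let $0\to U\to P\to V\to0$ be exact, with $P$ free over $F[T]/T^q$. For $0<b<q$, the block $J_b$ occurs in $V$ as often as $J_{q-b}$ occurs in $U$. So $o(U)=o(V)$ if $q\ge2$.*

**Proof.** This is clear for a direct sum of sequences $0\to J_{q-b}\to J_q\to J_b\to0$. By Schanuel's lemma, another choice of $P\to V$ changes $U$ only by free summands. ∎

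**Lemma 1.3.** *If $g$ and $h$ involve disjoint sets of variables, then $a_n(g+h)=a_n(g)a_n(h)$.*

**Proof.** We have $V_n(g+h)=V_n(g)\otimes V_n(h)$, with $T$ acting as $T\otimes1+1\otimes T$. So it suffices to show that $o(J_b\otimes J_c)=o(J_b)o(J_c)$. Use induction on $b+c$, and suppose $b\ge c\ge0$. The case $b\le1$ is trivial. Otherwise let $q$ be the power of 2 with $q/2<b\le q$. Setting $T=X+Y$ we see that
$$J_q\otimes J_c=F[X,Y]/(X^q,Y^c)=F[T,Y]/(T^q,Y^c)$$
is free over $F[T]/T^q$. Lemma 1.2 gives $o(J_b\otimes J_c)=o(J_{q-b}\otimes J_c)$. Since $q-b$ is less than $b$ and has the same parity, induction applies. ∎

**Lemma 1.4.** *If $g$ is in $r$ variables, then:*

*(a) $a_{n+1}(g^2)=2^ra_n(g)$;*

*(b) $\mu(uv+g)=\sum_{n\ge0}a_n(g)/2^{(r+1)n}$, where $u,v$ are new variables.*

**Proof.** Since $g^2=g(x_1^2,\dots,x_r^2)$, the module $V_{n+1}(g^2)$ is a sum of $2^r$ copies of $V_n(g)$. This gives (a).

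Let $\sigma_n$ be the sum of the squares of the block sizes in $V_n(g)$. A block $J_b$ contributes $\dim F[u,v]/(u^q,v^q,u^bv^b)=2qb-b^2$ to $e_n=e_n(uv+g)$. Hence $e_n=2q^{r+1}-\sigma_n$.

Passing from $V_{n+1}(g)$ to $V_{n+1}(g^2)$ breaks $J_b$ into blocks of sizes $\lfloor b/2\rfloor$ and $\lceil b/2\rceil$. The squares of these add up to $b^2/2$ for even $b$ and to $(b^2+1)/2$ for odd $b$. So $2^{r+1}\sigma_n=\sigma_{n+1}+a_{n+1}(g)$, which says that $e_{n+1}-2^{r+1}e_n=a_{n+1}(g)$. As $e_0=1$, the $n$th partial sum in (b) is $e_n/q^{r+1}$. ∎

**Lemma 1.5.** *In one variable $W$, the difference $a_n(W^5)-a_n(W^3)$ is $2$ for $n=2,4,6,\dots$ and is $0$ otherwise.*

**Proof.** Let $n\ge1$, let $d$ be odd, and write $q=kd+\rho$ with $0\le\rho<d$. Then $V_n(W^d)$ has $\rho$ blocks of size $k+1$ and $d-\rho$ of size $k$. Since $k\equiv\rho\pmod2$, the number $a_n(W^d)$ is whichever of $\rho$ and $d-\rho$ is even. For $d=3$ this is 2. For $d=5$ it is 2 or 4 according as $n$ is odd or even. ∎

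## 2. The nodal cubic

From now on $f=x^3+y^3+xyz$. Define integers $N_n(m,c)$, for $n,m\ge1$ and $c\ge0$, by
$$N_1(m,c)=8m+4c-2,\qquad 
N_{n+1}(m,c)=N_n(m+1,2c)+\begin{cases}N_n(m-1,2c+1)&\text{if }m>1,\\ N_n(1,2c)&\text{if }m=1.\end{cases}$$

**Theorem 2.1.** *$a_n(f)=N_n(1,0)$ for all $n\ge1$.*

**Remark.** For the conditional theorem stated in [8], the rest of this section may be replaced by the following lines. The conjecture ([6], and [7, Conjecture 2.3]) says that $(x^q,y^q,z^q,f^{tq})$ has colength $q^3(t+\phi_0(t))$. Here the $\phi_m$ vanish at 0 and 1, and $16\phi_m(\frac12)=8m+6$. Put $\epsilon=t-t^2$ and $U\phi(t)=8\phi(\frac t2)+8\phi(\frac{1+t}2)$. Modulo affine functions, the rules defining the $\phi_m$ give
$$U\phi_0=\phi_1+\phi_0,\qquad U\phi_m=\phi_{m+1}+\phi_{m-1}+\epsilon\quad(m\ge1),\qquad U\epsilon=4\epsilon .$$
For $n\ge1$ let $O_n(\phi)=q^3\sum_{i=0}^{q-1}(-1)^i\bigl(\phi(\frac{i+1}q)-\phi(\frac iq)\bigr)$. This kills affine functions, and $O_{n+1}=O_nU$. So $O_n(\phi_{m-1}+c\epsilon)=N_n(m,c)$. Since $o(V)=\sum(-1)^i\dim T^iV/T^{i+1}V$ for finite-dimensional $V$, the conjecture gives $a_n(f)=O_n(\phi_0)=N_n(1,0)$.

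We shall prove Theorem 2.1 outright. The closest earlier work is Truong's proof of the full conjecture [11]. He matches sections along the branches of the thickened curves $f^j=0$ by residue duality, and he computes the syzygy bundles of the colon ideals $I^{[2]}:f$ and $I^{[4]}:f$ from explicit generators. Our bundles are essentially his, and Lemma 2.9 parallels one of his Hilbert series calculations. But Lemma 2.2 lets us omit both of the steps just described. In their place we take syzygies of modules, which can be done separately on a submodule and its quotient. The sheaves of Definition 2.3 are among the strings of Drozd and Greuel [2], and Lemma 2.8 is a form of Burban's description of Frobenius pull-back [1], which was applied to Hilbert-Kunz theory in [9]. No classification theorem is used.

Let $S=F[x,y,z]$ and $R=S/f$. Modules over these rings will be graded and finitely generated. Let $\Phi$ be base change along the squaring map $S\to S$. It is exact, and $\Phi^nR=S/f^q$ is free over $F[T]/T^q$, with $T$ acting as $f$. For an $R$-module $M$ put
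$$o_n(M)=o(\Phi^nM),\qquad M'=\text{the kernel of }f\text{ on }\Phi M .$$
Then $M'$ is again an $R$-module, and $a_n(f)=o_n(F)$. We call $K$ a *syzygy* of $M$ if there is an exact sequence $0\to K\to P\to M\to0$ with $P$ free over $R$.

**Lemma 2.2.** *If $K$ is a syzygy of $M$ and $n\ge1$, then*
$$o_n(M)=o_n(K)\qquad\text{and}\qquad o_{n+1}(M)=o_n(M')+o_n(K').$$

**Proof.** The first equation is Lemma 1.2. By exactness, $\Phi^n(M')$ is the kernel of $T^q$ on $\Phi^{n+1}M$. Taking this kernel turns $J_b$ into $J_{\min(b,q)}$. As $q$ is even, $o_n(M')$ counts the odd blocks of $\Phi^{n+1}M$ of size less than $q$. In the same way $o_n(K')$ counts the odd blocks of $\Phi^{n+1}K$ of size less than $q$. By Lemma 1.2 these correspond to the odd blocks of $\Phi^{n+1}M$ of size greater than $q$. ∎

So we want a family of modules closed under taking syzygies and under $M\mapsto M'$. Let $C=\operatorname{Proj}R$. Its normalization $\nu:\mathbb P^1\to C$ is given by
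$$x=s^2t,\qquad y=st^2,\qquad z=s^3+t^3,$$
and the points over the node are $(1:0)$ and $(0:1)$. Since $\dim R_j=3j$ for $j\ge1$, this identifies $R_j$ with the forms of degree $3j$ in $s,t$ that take equal values at $(1,0)$ and $(0,1)$.

We use the following standard facts. The maximal Cohen-Macaulay (MCM) $R$-modules are the modules $M=\Gamma_*(\mathcal M)=\bigoplus_jH^0(\mathcal M(j))$ with $\mathcal M$ a torsion-free coherent sheaf on $C$. On them $M\mapsto M^*=\operatorname{Hom}_R(M,R)$ is an exact involution, corresponding to the dual of sheaves. The dualizing sheaf of $C$ is trivial, so $H^1(\mathcal M(j))$ is dual to $(M^*)_{-j}$.

**Definition 2.3.** For $m\ge1$ and $\alpha\in\mathbb Z$, $L_{m,\alpha}$ is the $R$-module whose degree $j$ part consists of the $m$-tuples $(g_1,\dots,g_m)$ of forms of degree $\alpha+3j$ in $s,t$ such that
$$g_i(1,0)=g_{i+1}(0,1)\qquad(1\le i<m).$$

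This is $\Gamma_*$ of the subsheaf $\mathcal L_{m,\alpha}$ of $\nu_*\mathcal O(\alpha)^m$ cut out by the same conditions, so it is MCM. Note that $L_{m,\alpha}(1)=L_{m,\alpha+3}$. Duality for the finite map $\nu$ gives $L_{1,\beta}^*\cong L_{1,-2-\beta}$. Writing $k_+=\max(k,0)$, we have
$$\dim(L_{m,\alpha})_j=\bigl(m(3j+\alpha)+1\bigr)_+,\qquad \dim(L_{m,\beta}^*)_j=\bigl(m(3j-\beta)-1\bigr)_+. \tag{1}$$
The first formula is a direct count. It shows that $\chi(\mathcal L_{m,\beta}(-j))=m(\beta-3j)+1$, and the second follows by duality.

**Lemma 2.4.** *(a) $L_{m+1,-2}$ is a syzygy of $L_{m,2}$. (b) $L_{1,-3}$ is a syzygy of $L_{1,1}$.*

**Proof.** (a) Map $R^{2m+1}$ to $L_{m,2}$ by sending $(r_0,\dots,r_{2m})$ to the tuple with entries
$$g_i=t^2r_{2i-2}+st\,r_{2i-1}+s^2r_{2i}.$$
If every $g_i$ is 0, then each $r_{2i}$ vanishes at one of $(1,0)$ and $(0,1)$, hence at both. So the elements of the kernel have the form
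$$r_{2i}=st\,h_i,\qquad r_{2i-1}=t^2h_{i-1}+s^2h_i .$$
These forms lie in $R$ precisely when $h_i(1,0)=h_{i-1}(0,1)$ for $1\le i\le m$, that is, when $(h_m,\dots,h_0)\in L_{m+1,-2}$. The image therefore has dimension $2m+1$ in degree 0, and dimension
$$3j(2m+1)-(m+1)(3j-2)-1=m(3j+2)+1$$
in degree $j\ge1$. By (1) the map is onto.

(b) Map $R^2$ to $L_{1,1}$ by $(r_0,r_1)\mapsto sr_0+tr_1$. As before, the kernel consists of the pairs $(st^2h,s^2th)$ with $h\in L_{1,-3}$. The image has dimension 2 in degree 0 and $6j-(3j-2)=3j+2$ in degree $j\ge1$, so this map is onto too. ∎

**Definition 2.5.** Let $m\ge1$ and $d\ge0$. An $R$-module $E$ has *type $(m,d)$* if its sheaf on $C$ is locally free and there is an exact sequence
$$0\to L_{m,\beta}^*\to E\to L_{m,\alpha}\to0 \tag{2}$$
with $\alpha+\beta=-d$ and $\alpha\equiv\beta\pmod3$.

Such an $E$ is MCM, its shifts $E(j)$ have the same type, and $\alpha\equiv\beta\equiv d\pmod 3$.

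**Lemma 2.6.** *The module $E\subset R(-1)^3$ of relations among $x,y,z$ has type $(1,1)$.*

**Proof.** Its sheaf is the kernel of a surjection of vector bundles, and so is locally free. Since $z$ is a non-zero-divisor modulo $(x,y)$, the third coordinate maps $E$ onto $(x,y)(-1)$. The kernel is the module of relations between $x=st\cdot s$ and $y=st\cdot t$. By the proof of Lemma 2.4(b), the image is isomorphic to $L_{1,-5}$ and the kernel to $L_{1,-6}\cong L_{1,4}^*$. ∎

**Lemma 2.7.** *Let $c\ge0$. In each of the pairs*
$$(m,3c+2),\ (m+1,3c+1)\qquad\text{and}\qquad(1,3c+1),\ (1,3c),$$
*a module of either type has a syzygy of the other type.*

**Proof.** We first recall Eisenbud's periodicity [3]. Let $K$ be a syzygy of an MCM module $M$. Write the free module mapping onto $M$ as $P_0/fP_0$, with $P_0$ free over $S$. The kernel $P_1$ of $P_0\to M$ is free over $S$, because $M$ has depth 2. Now $P_1/fP_1$ maps onto $P_1/fP_0=K$, with kernel $fP_0/fP_1\cong M(-3)$. Thus $M(-3)$ is a syzygy of $K$. Dualizing this, we find that $K(3)^*$ is a syzygy of $M^*$.

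Now let $E$ be as in (2), with its type $(m,d)$ in one of the pairs, and let $(l,d')$ be the other type in that pair. Put $\delta=4$ if $(m,d)$ is the first member and $\delta=5$ if it is the second, so that $d'=d+2\delta-9$. For each $\gamma\equiv d\pmod3$, the module $L_{l,\gamma-\delta}$ is a syzygy of $L_{m,\gamma}$. For $\delta=4$ this is a shift of Lemma 2.4, and for $\delta=5$ it follows from that lemma by periodicity.

Consequently $L_{m,\alpha}$ and $L_{m,\beta}^*$ have syzygies $L_{l,\alpha-\delta}$ and $L^*_{l,\beta-\delta+9}$. The horseshoe lemma gives a syzygy $K$ of $E$ with an exact sequence
$$0\to L^*_{l,\beta-\delta+9}\to K\to L_{l,\alpha-\delta}\to0 .$$
The sheaf of $K$ is the kernel of a surjection of vector bundles. So $K$ has type $(l,d')$. ∎

**Lemma 2.8.** *If $E$ has type $(m,d)$, then $E'$ has type $(m,2d)$. More precisely, (2) gives an exact sequence*
$$0\to L^*_{m,2\beta}\to E'(3)\to L_{m,2\alpha}\to0 .$$

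**Proof.** Let $\mathcal G$ be the pull-back of the bundle $\widetilde E$ by the Frobenius map of $C$. The module $\Phi E$ has projective dimension 1 over $S$, so it is $\Gamma_*$ of its sheaf. That sheaf is locally free on the curve $f^2=0$ and restricts to $\mathcal G$ on $C$. The kernel of $f$ on it is therefore the image of $f$, namely $\mathcal G(-3)$. Hence $E'(3)=\Gamma_*(\mathcal G)$.

Squaring the entries of a tuple defines a map from the Frobenius pull-back of $\mathcal L_{m,\alpha}$ to $\mathcal L_{m,2\alpha}$. Away from the node this is an isomorphism. At the node it is onto. To see this, trivialize $\mathcal O_{\mathbb P^1}(1)$ by $s+t$. The completed stalks of $\mathcal L_{m,\alpha}$ and $\mathcal L_{m,2\alpha}$ both become $\Lambda_1\times\Lambda^{m-1}\times\Lambda_2$, where $\Lambda$ is the completed local ring of the node and its quotients $\Lambda_1,\Lambda_2$ are the branches. This $\Lambda$-module is generated by idempotents, and these are their own squares.

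So $\mathcal G$ maps onto $\mathcal L_{m,2\alpha}$. Applied to the dual of (2), the same argument shows that $\mathcal G^*$ maps onto $\mathcal L_{m,2\beta}$. Hence $\mathcal L_{m,2\beta}^*$ embeds in $\mathcal G$ with torsion-free quotient. The sequence
$$0\to\mathcal L^*_{m,2\beta}\to\mathcal G\to\mathcal L_{m,2\alpha}\to0$$
is exact away from the node, where it is the pull-back of (2). Two subsheaves of $\mathcal G$ with torsion-free quotients are equal if they agree generically, so the sequence is exact everywhere.

It remains to lift the elements of $(L_{m,2\alpha})_j$ to sections of $\mathcal G(j)$. The obstructions lie in $H^1(\mathcal L^*_{m,2\beta}(j))$, which is dual to $(L_{m,2\beta})_{-j}$. So there is nothing to prove unless $2\alpha+3j\ge0$ and $2\beta-3j\ge0$. These two numbers have sum $-2d\le0$, so both must be 0. The only element to be lifted is then $(1,\dots,1)$. It is the square of $(1,\dots,1)\in L_{m,\alpha}$. Lift the latter to $E$ by (2), and pull back the lift. ∎

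**Lemma 2.9.** *If $E$ has type $(m,3c+1)$, then $o_1(E)=8m+4c-2$.*

**Proof.** The blocks of $\Phi E$ have size 1 or 2, so $o_1(E)=\dim E'/f\Phi E$. Shift $E$ so that $\beta=1$ and $\alpha=-3c-2$, and put $G=E'(3)$. By (1) and Lemma 2.8, the Hilbert series of $E$ and $G$ satisfy
$$\begin{aligned}
(1-w)^2H_E&=w\bigl(2m-1+(m+1)w\bigr)+w^{c+1}\bigl(m+1+(2m-1)w\bigr),\\
(1-w)^2H_G&=w\bigl(m-1+(2m+1)w\bigr)+w^{2c+2}\bigl(2m+1+(m-1)w\bigr).
\end{aligned}$$
The module $\Phi E$ has Hilbert series $(1+w)^3H_E(w^2)$, and $f\Phi E\cong(\Phi E/E')(-3)$. So $E'/f\Phi E$ has Hilbert series $w^3\bigl((1+w^3)H_G(w)-(1+w)^3H_E(w^2)\bigr)$. On substitution this becomes
$$w^4(1+w)\left(m(1+w)(1+w^{2c+1})+\frac{2w-1-2w^{2c+2}+w^{2c+3}}{1-w}\right),$$
a polynomial whose value at $w=1$ is $2(4m+2c-1)$. ∎

**Proof of Theorem 2.1.** We show by induction on $n$ that $o_n(E)=N_n(m,c)$ for every $E$ of type $(m,3c+1)$. The case $n=1$ is Lemma 2.9. For the induction step, Lemmas 2.7 and 2.8 give the following.

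- $E'$ has type $(m,6c+2)$, and so has a syzygy of type $(m+1,6c+1)$.
- If $m>1$, then $E$ has a syzygy $K$ of type $(m-1,3c+2)$, and $K'$ has type $(m-1,6c+4)$.
- If $m=1$, then $E$ has a syzygy $K$ of type $(1,3c)$. Here $K'$ has type $(1,6c)$, and so has a syzygy of type $(1,6c+1)$.

By Lemma 2.2 and the induction hypothesis, $o_{n+1}(E)=o_n(E')+o_n(K')=N_{n+1}(m,c)$.

Finally, the module of Lemma 2.6 is a syzygy of a syzygy of $F$. Hence $a_n(f)=o_n(F)=N_n(1,0)$. ∎

## 3. Transcendence results (with no conjecture)

Put $a_n=a_n(f)$ and $A_k=\binom{2k}k$. In [8] the next identity is read off from the conjectured Hilbert-Kunz series of $uv+f$, which is computed in [6] and [7]. We need no generating function.

**Lemma 3.1.** *$a_{2k+2}-6a_{2k+1}+8a_{2k}=-8A_k$ for all $k\ge0$.*

**Proof.** Theorem 2.1 gives $a_1=6$ and $a_2=20$, which settles $k=0$. Suppose $k\ge1$.

By induction, $N_n(m,c)=N_n(m,0)+4^nc$. Set $D_n(0)=4^n$, and $D_n(m)=N_n(m+1,0)-N_n(m,0)$ for $m\ge1$. The recursion for $N_n$ shows that $D_n(1)=a_{n+1}-2a_n$, and that
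$$D_1(m)=8,\qquad D_{n+1}(m)=D_n(m-1)+D_n(m+1)\qquad(m\ge1).$$
The numbers $B_n(m)=D_{n+1}(m)-4D_n(m)$ obey the same recursion, with $B_n(0)=0$, and with $B_1(m)=-16$ for $m\ge2$.

The left side of the lemma is $B_{2k}(1)$. Unwinding the recursion expresses it as a sum over the walks of $2k-1$ steps $\pm1$ that start at 1 and avoid 0. A walk ending at $m$ contributes $B_1(m)$, and this is $-16$ because $m$ is even and positive. By the reflection principle the number of walks is
$$\sum_{i\ge k}\left(\binom{2k-1}{i}-\binom{2k-1}{i+1}\right)=\binom{2k-1}{k}=\frac{A_k}2. \qquad∎$$

The hypersurfaces in the next theorem, and the use of $W^5$ and $W^3$ to pick out the even indices, are taken from [8].

**Theorem 3.2.** *Let $(\gamma_0,\gamma_1,\gamma_2)=(8,-6,1)$ and $g_{ij}=f(x,y,z)^{2^i}+f(X,Y,Z)^{2^j}$. Then*
$$\sum_{k\ge0}\frac{A_k^2}{65536^k}=8\sum_{i,j=0}^2\gamma_i\gamma_j\Bigl(\mu(uv+g_{ij}+W^5)-\mu(uv+g_{ij}+W^3)\Bigr).$$

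**Proof.** Apply Lemma 1.4(b) with $r=7$, and then Lemmas 1.3 and 1.5. The right side becomes
$$16\sum_{k\ge0}2^{-8(2k+2)}\Bigl(\sum_{i=0}^2\gamma_i\,a_{2k+2}(f^{2^i})\Bigr)^2 .$$
By Lemma 1.4(a) the inner sum is $8a_{2k+2}-48a_{2k+1}+64a_{2k}$. By Lemma 3.1 this is $-64A_k$. Since $16\cdot64^2=2^{16}$, the theorem follows. ∎

As in [8], the transcendence of the left side rests on a classical theorem, which we quote.

**Theorem 3.3 (Schneider [10]).** *Let $\omega\ne0$ be a period of a holomorphic $1$-form on an elliptic curve, the curve and the form being defined over $\mathbb Q$. Then $\omega/\pi$ is transcendental.*

**Corollary 3.4.** *The number $\sum A_k^2/65536^k$ is transcendental, and is a $\mathbb Q$-linear combination of Hilbert-Kunz multiplicities of characteristic $2$ hypersurfaces. In particular, at least one of the hypersurfaces in Theorem 3.2 has transcendental Hilbert-Kunz multiplicity.*

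**Proof.** We have $(1-2^{-12}x^2)^{-1/2}=\sum A_kx^{2k}/2^{14k}$ and $\int_{-1}^1x^{2k}(1-x^2)^{-1/2}\,dx=\pi A_k/4^k$. Integrating term by term gives
$$2\int_{-1}^1\frac{dx}{\sqrt{(1-x^2)(1-2^{-12}x^2)}}=2\pi\sum_{k\ge0}\frac{A_k^2}{2^{16k}} .$$
The left side is the integral of $dx/y$ around the real oval of $y^2=(1-x^2)(1-2^{-12}x^2)$. The smooth projective model of this curve is an elliptic curve over $\mathbb Q$, and $dx/y$ is holomorphic on it. So the sum is transcendental by Theorem 3.3, and Theorem 3.2 gives the rest. ∎
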